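\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumptions}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title{The Power Envelope of Model-Free Two-Sample\\ Covariance Tests in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how powerful a test for the equality of two high-dimensional covariance matrices can be at elliptical populations if it must keep its level without any model. The only restriction on the null distributions is a bound on slightly more than four moments of their standardized projections. Let $\kappa$ be the second moment of the normalized squared radius. Against changes that preserve the total variance, the best attainable signal-to-noise ratio is $\sqrt{2\kappa-1}/\kappa$ times its Gaussian value. The statistic of Li and Chen guarantees at most the fraction $1/\kappa$. It is therefore minimax when the radius concentrates, and otherwise needs at least $\sqrt{2\kappa-1}$ times as many observations as necessary. This differs from fixed dimension, where the sample covariance is efficient among model-free procedures. We prove the bound for all tests, extend it to changes in total variance, and construct tests that attain it. Their level is controlled uniformly in the dimension, the means and the spectra. No relation between dimension and sample sizes is imposed.
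\end{abstract}

\section{Introduction}

Suppose that two independent samples of sizes $n_1,n_2$ are drawn from laws $P_1,P_2$ on $\mathbb R^p$, with unknown means $\mu_k$ and covariance matrices $\Sigma_k$. We study the problem
\[
\mathsf H_0:\Sigma_1=\Sigma_2\qquad\text{vs.}\qquad \mathsf H_1:\Sigma_1\ne\Sigma_2
\]
when $p$ is of any size relative to the samples. The standard procedure against dense alternatives is that of Li and Chen (2012), which uses an unbiased estimator $T$ of $\|\Sigma_1-\Sigma_2\|_F^2$.

\medskip\noindent\textbf{Testing without a model.}
Li and Chen justified their test in independent component models. D\"ornemann (2025) did so for elliptical vectors $\mu+\xi\Sigma^{1/2}u$, where $u$ is uniform on the sphere and $w=\xi^2/p$ concentrates at one. Her motivation is that the analyst does not know the model and should not have to pretest for it. This leads to two questions. Can the model be dropped altogether? If so, what is the largest power that remains?

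The second question matters most when $w$ does not concentrate, as for the multivariate $t$ and other normal scale mixtures. The usual way to gain power there is to pass to spatial signs. But two laws with equal covariances can have different sign covariances, so a sign test is not valid without the model.

\medskip\noindent\textbf{Our contributions.}
We answer both questions. Let $\kappa=\lim\E w^2$, and consider first alternatives with equal traces and
$\|\Sigma_1-\Sigma_2\|_F^2\sim b\,(n_1^{-1}+n_2^{-1})\tr\Sigma_1^2$.
\begin{enumerate}
\item[(i)] No model-free test of level $\alpha$ can guarantee, at elliptical populations, a limiting power above
\begin{equation}\label{eq:intro}
\Phi\Big(\frac{\sqrt{2\kappa-1}}{\kappa}\cdot\frac b2-z_{1-\alpha}\Big).
\end{equation}
We also find the envelope when the traces differ.
\item[(ii)] A single test attains \eqref{eq:intro} without knowledge of $b$, the radial law or the means. Its level is controlled under a moment condition alone.
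\item[(iii)] Calibrated by subsampling, $T$ is also valid without a model. The power it guarantees is at most $\Phi(b/(2\kappa)-z_{1-\alpha})$, and it is optimal if and only if $\kappa=1$.
\end{enumerate}

\noindent\textbf{Where the factor comes from.}
Informally, perturb the covariance of an observation with radial variable $w$ by a relative amount proportional to $f(w)$. The elliptical alternative is $f=1$. The model-free null contains every $f$ with $\E[wf(w)]=0$, and the nearest such function is $f_0=1-w/\kappa$. In fixed dimension the local parameter is $f$ itself. The efficient direction is then $1-f_0=w/\kappa$, which leads to the sample covariance, in agreement with nonparametric efficiency theory (van der Vaart, 1998, Chapter 25).

In high dimension one has to average over the unknown direction of the perturbation, and the parameter becomes $f\otimes f$. The efficient direction is now
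\[
1-f_0(w)f_0(w')=\frac1\kappa\Big(w+w'-\frac{ww'}\kappa\Big),
\]
whose $L^2$ norm is $\sqrt{2\kappa-1}/\kappa$. The Li--Chen statistic uses the direction $ww'$. The missing terms pair a difference of covariances with a difference of sign covariances. Such a pairing has mean zero under $\mathsf H_0$ whatever the sign covariances are.

\medskip\noindent\textbf{Related work.}
For the one-sample Gaussian problem, Cai and Ma (2013) found the minimax rate, and Butucea and Zgheib (2016) found sharp constants under decay conditions on the entries. Hansen, Ploberger and Tong (2026) derived the Gaussian power envelope against dense alternatives when $p/n$ has a positive finite limit. These results do not address the constraint imposed by a nonparametric null.

Gaussian chaos approximations for high-dimensional quadratic statistics were developed by Xu, Zhang and Wu (2014), Wang and Xu (2022) and Huang et al.\ (2023). The first of these papers also calibrates by subsampling (Politis and Romano, 1994); see Han and Wu (2020) for related covariance tests. Our Lemma~\ref{lem:chaos} follows this line of argument. For two covariance matrices, Zhang, Wang and Zhu (2022) and Shu and Zhu (2026) allow general dependence under eighth-moment conditions, but the theory for their feasible tests requires $p$ to be small relative to $n$. Sign methods are treated by Paindaveine and Verdebout (2016), Cheng et al.\ (2019) and Feng (2026).

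Pairing a moment condition with an estimated direction is familiar from regression with many weak instruments. There, Andrews and Stock (2007) obtain Gaussian power envelopes, and Lim, Wang and Zhang (2024) combine jackknife Anderson--Rubin and score statistics. Our statistic has a similar form. To our knowledge, the envelope \eqref{eq:intro} and its attainment are new.

\medskip\noindent\textbf{Overview.}
Section~\ref{sec:method} defines the tests and Section~\ref{sec:theory} states the results. Section~\ref{sec:t} evaluates them for $t$ distributions. Appendix~\ref{app:A} contains the proofs, and Appendix~\ref{app:B} the general lemmas on which they rest.

\section{An efficient model-free test}

\subsection{Methodology}\label{sec:method}

Write $\ip CD=\tr(C^\top D)$, let $\|\cdot\|$ be the operator norm, and put
\begin{gather*}
n=\min(n_1,n_2),\qquad m=\frac{n_1n_2}{n_1+n_2},\qquad \rho_k=\frac m{n_k},\qquad \Delta=\Sigma_1-\Sigma_2,\\
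\Sigma=\frac{\Sigma_1+\Sigma_2}2,\qquad \tau=\tr\Sigma,\qquad s=\tr\Sigma^2,\qquad \omega=\frac{\|\Sigma\|^2}s .
\end{gather*}
Limits are taken as $n\to\infty$. The dimension, the ratio $n_1/n_2$ and the laws may depend on $n$ arbitrarily. Fix $\alpha\in(0,1)$ and a sequence $L=L_n\to\infty$ with $L\le\log n$.

\medskip\noindent\emph{Weights.}
From each sample remove two disjoint pilot groups of size $\lfloor n/L\rfloor$. The remaining observations are the main data. Let $\hat\mu_k$ be the mean of the first pilot of sample $k$. Let $\hat\tau$ and $\hat\kappa\ge1$ be the averages of $|x-\hat\mu_1|^2$ and $|x-\hat\mu_1|^4/\hat\tau^2$ over the first pilot of sample 1. Define
\[
G(t)=\frac1{t+1/L}-\frac1{2\hat\kappa},\qquad a_k(x)=G\Big(\frac{|x-\hat\mu_k|^2}{\hat\tau}\Big),\qquad
M_k=\int a_k(x)(x-\mu_k)(x-\mu_k)^\top dP_k(x).
\]
Thus $M_k$ combines a regularized sign covariance with $\Sigma_k$. To separate shape from total variance, set
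\[
C\wedge D=C\tr D-D\tr C,\qquad A=\Sigma_1\wedge\Sigma_2=\tau\Delta-\Sigma\tr\Delta,\qquad B=M_1\wedge M_2 .
\]
Under $\mathsf H_0$ we have $A=0$, although $B$ need not vanish.

\medskip\noindent\emph{U-statistics.}
For three distinct observations of sample $k$, the \emph{blocks} $(x-x')(x-x'')^\top$ and $a_k(x)(x-x')(x-x'')^\top$ are unbiased for $\Sigma_k$ and $M_k$. Given a polynomial $\vartheta$ in these matrices, replace every factor by a block in separate observations, and average over all choices of distinct observations. Call the result $U[\vartheta]$. By uniqueness of symmetric unbiased estimators, $U[\|\Delta\|_F^2]$ is the Li--Chen statistic $T$. Let $\hat s=U[\tr\Sigma_1^2]$, computed on the first pilot. For a constant $\lambda\in\mathbb R$ define
\[
S_{\rm LC}=\frac{mT}{\hat s},\qquad
S_\lambda=\frac{m\,U[\ip AB]}{\hat\tau^2\hat s}+\lambda\frac{\sqrt m\,U[\tr\Delta]}{\hat\tau}.
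\]
Here $m$ refers to the data on which the U-statistics are computed. The default is $\lambda=0$. If $\hat s\le0$ or $\hat\tau=0$, our tests do not reject.

\medskip\noindent\emph{Calibration.}
Let $S$ be one of these statistics. Split each main sample into $J=\lfloor\sqrt n\rfloor$ groups of equal size, ignoring leftovers. Compute $S$ on each of the $J$ pairs of groups, keeping the pilot quantities fixed, and let $\hat c$ be the empirical $(1-\alpha)$-quantile of these values. The \emph{subsampling test} rejects if $S>\hat c+1/L$ on the main data. We denote the subsampling test for $S_{\rm LC}$ by $\varphi_{\rm LC}$.

\medskip\noindent\emph{Test decision.}
If $B\ne0$ under $\mathsf H_0$, then $U[\ip AB]$ has a linear term that subsampling does not reproduce. The second pilot checks that this term is small. Let $\Gamma_k$ be the covariance operator of the centered random matrix
\[
\Psi_k(x)=\{(x-\mu_k)(x-\mu_k)^\top\}\wedge\Sigma_k,\qquad x\sim P_k .
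\]
For independent $x_1,\dots,x_4$ and $x_5=x_1$ we have $\tr\Gamma_k^4=\E\prod_{j=1}^4\ip{\Psi_k(x_j)}{\Psi_k(x_{j+1})}$. To define $U[\tr\Gamma_k^4]$, replace each of the eight matrices $\Psi_k(x_j)$ by the $\wedge$-product of $(x_j-x')(x_j-x'')^\top$ with a block for $\Sigma_k$, using new auxiliary observations each time. Consider the conditions
\begin{equation}\label{eq:check}
\hat\kappa>1+\frac1L,\qquad
U[\|B\|_F^2]\le\frac{\hat\tau^2\hat s L^6}n,\qquad
\max_kU[\tr\Gamma_k^4]\le\Big(\frac{\hat\tau^2\hat s}{L^9}\Big)^4,
\end{equation}
with both U-statistics computed on the second pilot. If one of them fails, put $\varphi_\lambda=\varphi_{\rm LC}$. If all hold, $\varphi_\lambda$ rejects when the subsampling test for $S_\lambda$ rejects or when $S_{\rm LC}>L$. The last clause is a power enhancement in the sense of Fan, Liao and Yao (2015).

\subsection{Theoretical results}\label{sec:theory}

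\begin{assumption}\leavevmode
\begin{enumerate}
\item[(A1)] For some fixed $q>4$ and $K$, both laws have nonzero covariance and satisfy
\[
\big(\E|v^\top(x-\mu_k)|^q\big)^{1/q}\le K(v^\top\Sigma_kv)^{1/2}\qquad\text{for all }v\in\mathbb R^p .
\]
\item[(A2)] $P_k$ is the law of $\mu_k+\xi\Sigma_k^{1/2}u$, where $u$ is uniform on the unit sphere and independent of $\xi\ge0$. The variable $w=\xi^2/p$ has the same law in both samples, $\E w=1$, and $\E w^{q/2}$ is bounded for some $q>4$. Moreover, $w$ converges in law to a distribution $F$ with $F(\{0\})=0$. We write $\kappa=\int w^2dF$.
\item[(A3)] We have $\omega\to0$ and, for some $b\ge0$ and $h\in\mathbb R$,
\[
\frac ms\Big\|\Delta-\frac{\tr\Delta}\tau\Sigma\Big\|_F^2\to b,\qquad \frac{\sqrt m\tr\Delta}{\tau}\to h .
\]
If $\kappa=1$, we require $h=0$ and read $h^2/(\kappa-1)$ as zero.
\end{enumerate}
\end{assumption}

We call a sequence of tests \emph{$q$-valid} if, for every $K$, its largest rejection probability over the null pairs satisfying (A1) has upper limit at most $\alpha$.

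\begin{remark}
Only (A1) is needed for the level. It covers independent component models with bounded $q$th moments and the laws in (A2). It allows strong factors, singular covariances and two populations of unrelated form. Assumptions (A2) and (A3) describe where power is measured. The condition $\omega\to0$ is equivalent to the usual requirement $\tr\Sigma^4=o(s^2)$.
\end{remark}

The power envelope is
\[
\beta(b,h)=\Phi\Bigg(\sqrt{\frac{2\kappa-1}{4\kappa^2}\,b^2+\frac{h^2}{\kappa-1}}-z_{1-\alpha}\Bigg).
\]

\begin{theorem}[Power bound]\label{thm:bound}
Let $q>4$, and let $F$ be a law on $(0,\infty)$ with mean one, second moment $\kappa$ and a finite moment of order $q/2$. Let $\Sigma_0$ be a sequence of covariance matrices with
\begin{equation}\label{eq:spec}
\frac{\|\Sigma_0\|^2}{\tr\Sigma_0^2}\to0,\qquad \frac{\|\Sigma_0\|\tr\Sigma_0}{\tr\Sigma_0^2}=o(n^{2/q}).
\end{equation}
Fix $b>0$ and $h$, with $h=0$ if $\kappa=1$. For every $q$-valid sequence of tests $\varphi$ there are matrices $\Sigma_1,\Sigma_2$ satisfying {\rm(A3)} and $(1-o(1))\Sigma_0\preceq\Sigma_k\preceq(1+o(1))\Sigma_0$ such that, under $P_k=\int N(0,w\Sigma_k)\,dF(w)$,
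\[
\limsup\E\varphi\le\beta(b,h).
\]
\end{theorem}

These normal scale mixtures satisfy (A2) with limit $F$. Condition \eqref{eq:spec} holds, for example, if $p\to\infty$ and $\|\Sigma_0\|^2=O(p^{-1}\tr\Sigma_0^2)$. The proof is in Appendix~\ref{sec:pf1}. The next two theorems, proved in Appendices~\ref{sec:pf2} and~\ref{sec:pf3}, show that the bound is attained.

\begin{theorem}[Level control and consistency]\label{thm:level}
The tests $\varphi_{\rm LC}$ and $\varphi_\lambda$ are $q$-valid for every $q>4$ and $\lambda\in\mathbb R$. Moreover, the following hold under {\rm(A1)}.
\begin{enumerate}
\item[(a)] If $\mathsf H_0$ holds and $\limsup\omega<1$, then $\E\varphi_{\rm LC}\to\alpha$.
\item[(b)] If $m\|\Delta\|_F^2/s\to\infty$, then $\E\varphi_{\rm LC}\to1$. If $m\|\Delta\|_F^2/(Ls)\to\infty$, then $\E\varphi_\lambda\to1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Attainment]\label{thm:power}
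Assume {\rm(A2)}, {\rm(A3)} and $L\le\log(1/\omega)$. With $g=1-1/(2\kappa)$,
\[
\E\varphi_\lambda\to\Phi\Bigg(\frac{g^2b+\lambda h}{\sqrt{g^2(2\kappa-1)+\lambda^2(\kappa-1)}}-z_{1-\alpha}\Bigg).
\]
In particular, the power of $\varphi_0$ tends to $\beta(b,0)$, simultaneously for all $b$ and $F$. For $b>0$ and $h\ne0$, the choice $\lambda=(2\kappa-1)h/\{(\kappa-1)b\}$ gives the limit $\beta(b,h)$.
\end{theorem}

If $p\to\infty$ and $\omega=O(1/p)$, one may take $L=\frac12\log\min(n,p)$. Theorem~\ref{thm:power} holds along every sequence of alternatives in (A2) and (A3). Hence $\beta(b,h)$ is the exact minimax power of model-free tests over these alternatives. For $h\neq0$, the test attaining it is tuned to $\kappa$ and the ratio $h/b$.

\begin{proposition}[The Li--Chen statistic]\label{prop:LC}
Assume {\rm(A2)} and {\rm(A3)} with $h=0$. If $\kappa>1$, assume also that $\sqrt m\ip\Sigma\Delta/s\to0$. Then, with independent standard normal $N_1,N_2$,
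\[
S_{\rm LC}\Rightarrow b+2\kappa N_1+(\kappa-1)(N_2^2-1).
\]
The limiting power of $\varphi_{\rm LC}$ is at most $\Phi(b/(2\kappa)-z_{1-\alpha})$, with equality if $\kappa=1$.
\end{proposition}

\begin{remark}
Under (A1), (A3) and $L\le\log(1/\omega)$, both independent component models and the model of D\"ornemann (2025) have $\Var(|x-\mu_1|^2)/\tau^2=O(\omega)=o(1/L)$. By \eqref{eq:pilot} below, the first condition in \eqref{eq:check} then fails with probability tending to one. In these models $\varphi_\lambda$ coincides asymptotically with $\varphi_{\rm LC}$, so the gain for $\kappa>1$ costs nothing there.
\end{remark}

\section{The size of the gain}\label{sec:t}

For a multivariate $t$ distribution with $\nu>4$ degrees of freedom, $\kappa=(\nu-2)/(\nu-4)$. Since $b$ is proportional to the sample size, the Li--Chen statistic needs at least $\sqrt{\nu/(\nu-4)}$ times as many observations as $\varphi_0$ to guarantee the same power. The table evaluates the limits above for $\alpha=0.05$, $b=6$ and $h=0$.
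\begin{center}
\begin{tabular}{lcccc}
 & normal & $t_8$ & $t_6$ & $t_5$\\\hline
Power of $\varphi_{\rm LC}$ (upper bound) & 0.91 & 0.64 & 0.44 & 0.26\\
Power of $\varphi_0$ (the envelope) & 0.91 & 0.88 & 0.83 & 0.72\\
Sample size factor $\sqrt{2\kappa-1}$ & 1.00 & 1.41 & 1.73 & 2.24
\end{tabular}
\end{center}
These are asymptotic values, not simulations. The thresholds in \eqref{eq:check} were chosen for the proofs and have not been tuned for finite samples.

\appendix
\section{Proofs of main results}\label{app:A}

Put $r=q/2$, and write $\|\cdot\|_t$ for the $L^t$ norm of a random variable. The constants in $\lesssim$ do not depend on $n$ or $p$.

\subsection{Proof of Theorem \ref{thm:bound}}\label{sec:pf1}

After rotating, rescaling and relabeling, we may assume that $\Sigma_0=\operatorname{diag}(\nu_1,\dots,\nu_p)$ with $\sum\nu_j^2=1$ and $\nu_1=\max\nu_j\to0$, and that $n_2=n$. Let $\varrho=\nu_1\tr\Sigma_0\ge1$. By \eqref{eq:spec} we can choose $\gamma=\gamma_n$ with
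\[
\varrho/n\ll\gamma\ll n^{1/r-1}\ll n^{-1/2}.
\]
Index the observations by $i=1,\dots,n_1+n_2$. Put $\epsilon_i=\rho_1$ in sample 1 and $\epsilon_i=-\rho_2$ in sample 2, so that $\sum\epsilon_i^2=m$.

\medskip\noindent\textbf{A family of mixtures.}
Let $f,\psi$ be fixed bounded functions with $\int\psi\,dF=0$. Draw a strictly lower triangular matrix $H$ with independent entries $H_{jl}\sim N(0,\nu_j\nu_l)$, $l<j$. Independently, draw independent $w_i$ with densities $1-\epsilon_ih\psi/\sqrt m$ with respect to $F$. Put
\[
d_i=\epsilon_i\sqrt{b/m}\,f(w_i),\qquad v_j=\nu_j\sum_{l<j}\nu_l\le\varrho .
\]
With independent $\zeta_i\sim N(0,I_p)$, define $z_i$ by the triangular system
\begin{equation}\label{eq:tri}
z_i=d_iHz_i+\{I-d_i^2\operatorname{diag}(v_1,\dots,v_p)\}^{1/2}\zeta_i .
\end{equation}
All of this is well defined for large $n$. Let $Q_{f,\psi}$ be the joint law of the pairs $(w_i,z_i)$. The observations of sample $k$ are $x_i=\sqrt{c_kw_i}\,\Sigma_0^{1/2}z_i$, where
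\[
c_1=1+\rho_1h/\sqrt m,\qquad c_2=(1-\rho_2h/\sqrt m)(1-3\gamma).
\]
The map from $(w_i,z_i)$ to $x_i$ does not depend on $(f,\psi)$.

Let $\Delta_H=\Sigma_0^{1/2}(H+H^\top)\Sigma_0^{1/2}$. The event
\[
\mathcal G=\big\{\|H\|\le3\sqrt\varrho,\ \big|\|\Delta_H\|_F^2-1\big|\le\nu_1\big\}
\]
has probability tending to one. Indeed, by Jensen's inequality, filling in the other entries of $H$ independently can only increase $\E\|H\|$. The inequality of Gordon (1985) then gives $\E\|H\|\le2\|\Sigma_0^{1/2}\|\|\Sigma_0^{1/2}\|_F=2\sqrt\varrho$, and the Gaussian Poincar\'e inequality gives $\Var\|H\|\le\nu_1^2$. Also, $\|\Delta_H\|_F^2$ has mean $1-\sum\nu_j^4=1-O(\nu_1^2)$ and variance $O(\nu_1^4)$.

On $\mathcal G$, the vector $z_i$ is centered normal given $(H,w_i)$, with covariance
\begin{equation}\label{eq:cov}
I+d_i(H+H^\top)+O(\varrho/n).
\end{equation}
The remainder is in operator norm and is uniform in $w_i$.

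\medskip\noindent\textbf{The alternatives.}
Take $(f,\psi)=(1,0)$ and fix $H\in\mathcal G$. Sample $k$ is then i.i.d.\ from $\int N(0,w\Sigma_k)\,dF(w)$, where $(1-o(1))\Sigma_0\preceq\Sigma_k\preceq(1+o(1))\Sigma_0$. By \eqref{eq:cov} and $\rho_1+\rho_2=1$,
\[
\Delta=m^{-1/2}(h\Sigma_0+\sqrt b\,\Delta_H)+\Sigma_0^{1/2}O(\gamma)\Sigma_0^{1/2}.
\]
Since $\tr\Delta_H=0$ and $\gamma=o(n^{-1/2})$, every sequence $H\in\mathcal G$ satisfies (A3).

\medskip\noindent\textbf{The null laws.}
Now suppose that $\int wf\,dF=0$ and, if $h\ne0$, that $\int w\psi\,dF=1$. Then $\E w_i=1-\epsilon_ih/\sqrt m$ and $\E w_id_i=O(1/n)$. Given $H\in\mathcal G$, the two samples are i.i.d.\ and centered. By \eqref{eq:cov}, their covariances are
\[
\Sigma_1'=\Sigma_0^{1/2}\{I+O(\varrho/n)\}\Sigma_0^{1/2},\qquad
\Sigma_2'=(1-3\gamma)\Sigma_0^{1/2}\{I+O(\varrho/n)\}\Sigma_0^{1/2}.
\]
Hence $0\preceq\Sigma_1'-\Sigma_2'\preceq5\gamma\Sigma_0$ for large $n$.

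We remove this difference by a rare perturbation, as in Bahadur and Savage (1956). Let $\pi=\gamma^{r/(r-1)}=o(1/n)$. To each observation of sample 2 add, independently and with probability $\pi$, a vector with law $N(0,(\Sigma_1'-\Sigma_2')/\pi)$. The two covariances are now equal. The projection of the added term on $v$ has $q$th absolute moment
\[
\lesssim\pi^{1-r}\gamma^r(v^\top\Sigma_0v)^r=(v^\top\Sigma_0v)^r .
\]
Since also $\int w^rdF<\infty$ and $\Sigma_1'\succeq\Sigma_0/2$, both laws satisfy (A1) with $K$ independent of $n$ and $H$. The data are altered with probability at most $n\pi\to0$. Therefore
\begin{equation}\label{eq:nullsize}
\limsup\E_{Q_{f,\psi}}\varphi\le\alpha .
\end{equation}

\noindent\textbf{The likelihood ratios.}
Let $z^j=(z_{ij})_i\in\mathbb R^{n_1+n_2}$ collect the $j$th coordinates, and let $D=\operatorname{diag}(d_i)$. Row $j$ of $H$ is independent of the $w_i$ and of $z^1,\dots,z^{j-1}$. By \eqref{eq:tri}, the conditional law of $z^j$ given these variables is exactly $N(0,I+E_j)$, where
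\[
E_j=\nu_jDK_jD,\qquad K_j=\sum_{l<j}\nu_l\{z^l(z^l)^\top-I\}.
\]
With $\tilde E_j=E_j(I+E_j)^{-1}$, it follows that
\begin{align}
\log\frac{dQ_{f,\psi}}{dQ_{0,0}}={}&\sum_i\log\Big(1-\frac{\epsilon_ih\psi(w_i)}{\sqrt m}\Big)
+\frac12\sum_j\{(z^j)^\top\tilde E_jz^j-\tr\tilde E_j\}\nonumber\\
&+\frac12\sum_j\{\tr\tilde E_j-\log\det(I+E_j)\}.\label{eq:LR}
\end{align}

We work under $Q_{0,0}$, where the $w_i$ are i.i.d.\ with law $F$ and the $z_{ij}$ are independent standard normal variables. The entries of $K_j$ have bounded fourth moments, and $\sum d_i^2\lesssim1$. Hence $\E\|E_j\|_F^4\lesssim\nu_j^4$, and
\begin{equation}\label{eq:lyap}
\sum_j\E\big(\|E_j\|_F^3+\|E_j\|_F^4\big)\lesssim\nu_1\to0 .
\end{equation}
Since $E_j\succeq-v_jD^2\succeq-I/2$, we have $\|\tilde E_j\|_F\le2\|E_j\|_F$ and $\|\tilde E_j-E_j\|_F\le2\|E_j\|_F^2$. For the same reason, the last term of \eqref{eq:LR} equals $-\frac14\sum_j\|E_j\|_F^2+O(\sum_j\|E_j\|_F^3)$.

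Let primes refer to a second pair $(f',\psi')$, and put $t_i=d_id_i'$. Then $\max|t_i|\lesssim1/n$, $\sum|t_i|\lesssim1$, and $\sum t_i\to b\int ff'dF$ in probability. Moreover,
\[
\ip{E_j}{E_j'}=\nu_j^2\sum_{i,i'}t_it_{i'}(K_j)_{ii'}^2 .
\]
Given the $w_i$, the double sum has mean $\{(\sum t_i)^2+\sum t_i^2\}\sum_{l<j}\nu_l^2$. Entries of $K_j$ with disjoint index sets are independent, so its conditional variance is $\lesssim\max|t_i|(\sum|t_i|)^3\lesssim1/n$. Using Minkowski's inequality and $\sum_{l<j}\nu_j^2\nu_l^2\to1/2$, we obtain
\[
\sum_j\ip{E_j}{E_j'}\to\frac{b^2}2\Big(\int ff'dF\Big)^2\quad\text{in probability}.
\]

The first sum in \eqref{eq:LR} equals $-\sum_i\epsilon_ih\psi(w_i)/\sqrt m-\frac12h^2\int\psi^2dF+o_\PR(1)$. Its linear terms, followed by the $p$ terms of the second sum, form a martingale difference array. The latter terms have conditional covariances $\frac12\ip{\tilde E_j}{\tilde E_j'}$, and Lyapunov's condition follows from \eqref{eq:lyap}. By the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1), any two log-likelihood ratios are asymptotically jointly normal, with covariance
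\begin{equation}\label{eq:limcov}
h^2\int\psi\psi'dF+\frac{b^2}4\Big(\int ff'dF\Big)^2
\end{equation}
and with means equal to minus one half of the variances.

\medskip\noindent\textbf{Conclusion.}
By Le Cam's first and third lemmas (van der Vaart, 1998, Chapter 6), the statistic $\log(dQ_{1,0}/dQ_{f,\psi})$ converges in law to $N(-\delta^2/2,\delta^2)$ under $Q_{f,\psi}$ and to $N(\delta^2/2,\delta^2)$ under $Q_{1,0}$. By \eqref{eq:limcov},
\[
\delta^2=h^2\int\psi^2dF+\frac{b^2}4\Big\{1-2\Big(\int f\,dF\Big)^2+\Big(\int f^2dF\Big)^2\Big\}.
\]
The Neyman--Pearson lemma and \eqref{eq:nullsize} give $\limsup\E_{Q_{1,0}}\varphi\le\Phi(\delta-z_{1-\alpha})$. With $w\sim F$ and $w_R=\min(w,R)$, choose
\[
f=1-\frac{w_R}{\E ww_R},\qquad \psi=\frac{w_R-\E w_R}{\operatorname{Cov}(w,w_R)},
\]
or $\psi=0$ if $h=0$. As $R\to\infty$, both $\int f\,dF$ and $\int f^2dF$ tend to $1-1/\kappa$, and $h^2\int\psi^2dF\to h^2/(\kappa-1)$. Since $1-(1-1/\kappa)^2=(2\kappa-1)/\kappa^2$ and $Q_{1,0}$ does not depend on $R$, we get $\limsup\E_{Q_{1,0}}\varphi\le\beta(b,h)$. Finally, for each $n$ choose $H\in\mathcal G$ at which the power does not exceed its average over $\mathcal G$. \qed

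\subsection{Proof of Theorem \ref{thm:level}}\label{sec:pf2}

\noindent\textbf{Conventions for the rest of the paper.}
We may assume that $q\le6$. By invariance of the tests we take $\mu_k=0$ and $s=1$. Then $\omega=\|\Sigma\|^2$, $1/\tau\le\|\Sigma\|$ and $1/p\le\omega$. We also \emph{divide the operation $\wedge$ by $\tau$}, and rescale $A,B,\Psi_k,\Gamma_k$ accordingly. The main sample sizes are $n_k(1+o(1))$, and we keep the notation $n_k,m,\rho_k$ for them. The sign $\pm$ is $+$ in sample 1 and $-$ in sample 2.

In the terminology of Lemma~\ref{lem:tame}, the kernels built from blocks for $\Delta$, $A$ and $\Psi_k$ are tame with constant $1$. The kernel for $B$ is tame with constant $L^2$, because $|a_k|\le L$.

\medskip\noindent\textbf{The first pilot.}
Write $\tau_k=\tr\Sigma_k$. For some $c>0$,
\begin{equation}\label{eq:pilot}
\begin{gathered}
|\hat\mu_k|^2=O_\PR(\tau_kL/n),\qquad \hat\tau/\tau_1=1+O_\PR(\sqrt{L/n}),\\
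\hat s/\tr\Sigma_1^2=1+o_\PR(1),\qquad \hat\kappa=\E_{P_1}|x|^4/\tau_1^2+O_\PR(n^{-c}).
\end{gathered}
\end{equation}
The first two relations follow from Markov's and Chebyshev's inequalities. The third follows from \eqref{eq:sd}, applied to sample 1 alone. For the fourth, apply Lemma~\ref{lem:lln} to $|x|^4$, and note that centering changes the empirical $L^4$ norm of $|x|$ by at most $|\hat\mu_1|$.

Fix any sequence of null pairs satisfying (A1). By \eqref{eq:pilot}, it suffices to argue conditionally on an arbitrary sequence of first pilots with $\hat\tau/\tau\to1$ and $\hat s\to1$. These factors are then constants, which we absorb into the kernels.

\medskip\noindent\textbf{The level of $\varphi_{\rm LC}$.}
By Lemma~\ref{lem:exp}, the statistic $S_{\rm LC}$ satisfies the hypothesis of Lemma~\ref{lem:chaos}(b), with $X_i=Y_i=\pm(x_ix_i^\top-\Sigma)$ and $Z_i=0$. This proves validity.

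For (a), note that $\Var W=2\|\mathcal M-\Sigma\otimes\Sigma\|_F^2$, where $\mathcal M=\sum_k\rho_k\E_{P_k}x^{\otimes4}$ is a fully symmetric tensor. The orthogonal projection of $\Sigma\otimes\Sigma$ onto such tensors has entries $(\Sigma_{ij}\Sigma_{kl}+\Sigma_{ik}\Sigma_{jl}+\Sigma_{il}\Sigma_{jk})/3$ and squared norm $(1+2\tr\Sigma^4)/3$. Hence
\[
\Var W\ge\tfrac43(1-\tr\Sigma^4)\ge\tfrac43(1-\omega),
\]
and (a) follows from Lemma~\ref{lem:chaos}(b).

\medskip\noindent\textbf{The level of $\varphi_\lambda$.}
On the second pilot,
\begin{equation}\label{eq:diag}
U[\|B\|_F^2]=\|B\|_F^2+O_\PR\Big(\frac{L^{5/2}\|B\|_F}{\sqrt n}+\frac{L^5}n\Big),\qquad
U[\tr\Gamma_k^4]=\tr\Gamma_k^4+O_\PR(n^{-c}).
\end{equation}
The first relation is \eqref{eq:sd}. The kernel in the second is a cyclic product of four factors that are bounded in $L^r$, and opposite factors are independent. By Cauchy--Schwarz it is bounded in $L^{r/2}$, so Lemma~\ref{lem:lln} applies.

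Consider the inequalities
\begin{equation}\label{eq:reg}
\|B\|_F^2\le2L^6/n,\qquad \max_k\|\Gamma_k\|\le2L^{-9}.
\end{equation}
Along a subsequence on which \eqref{eq:reg} fails, \eqref{eq:diag} shows that $\varphi_\lambda=\varphi_{\rm LC}$ with probability tending to one. So assume \eqref{eq:reg}, and apply Lemma~\ref{lem:exp} to $mU[\ip AB]$. Here $A=0$ and $X_i=\pm\Psi_k(x_i)$. The linear term has variance
\[
m\sum_k\rho_k\ip B{\Gamma_kB}\lesssim L^{-3},
\]
so it is $o_\PR(1/L)$. The remainder is also $o_\PR(1/L)$, and both statements remain true on the subsampling groups. Furthermore, the Hoeffding decomposition gives
\begin{equation}\label{eq:trace}
\frac{U[\tr\Delta]-\tr\Delta}\tau=\sum_i\pm\frac{|x_i|^2-\tau_k}{n_k\tau}+O_\PR(1/n),
\end{equation}
where $k$ is the sample containing $x_i$.

Lemma~\ref{lem:chaos}(b) now shows that the subsampling test for $S_\lambda$ rejects with probability at most $\alpha+o(1)$. By \eqref{eq:sd}, $\PR(S_{\rm LC}>L)\to0$. Thus both branches of $\varphi_\lambda$ have level $\alpha+o(1)$. The branch is chosen independently of the main data, so the same holds for $\varphi_\lambda$.

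\medskip\noindent\textbf{Consistency.}
Let $b_n=m\|\Delta\|_F^2\to\infty$. By \eqref{eq:sd}, $mT=b_n(1+o_\PR(1))$. Its analogues on the groups have $L^2$ norm $\lesssim1+b_n/\sqrt n$, so their empirical quantile is $o_\PR(b_n)$. Finally, $\hat s=O_\PR(1)$, and $\hat s>0$ with probability tending to one. This gives both claims in (b). \qed

\subsection{Proofs of Proposition \ref{prop:LC} and Theorem \ref{thm:power}}\label{sec:pf3}

Write $x=\sqrt w\,y$ with $y=\sqrt p\,\Sigma_k^{1/2}u$. The fourth moments of the uniform law on the sphere give, for symmetric $C$,
\begin{equation}\label{eq:sphere}
\E(y^\top Cy)^2=\frac p{p+2}\big[\ip{\Sigma_k}C^2+2\tr\{(\Sigma_kC)^2\}\big].
\end{equation}
In particular, $\Var(y^\top Cy)\lesssim\omega\|C\|_F^2$ and $\Var(|y|^2/\tau)\lesssim\omega$. Put $\|C\|_\circ=\|C\|_F+|\tr C|/\tau$. Then $\|C\wedge D\|_F\le\|C\|_\circ\|D\|_\circ$, and $\|\Delta\|_\circ\lesssim n^{-1/2}$ by (A3).

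\begin{proof}[Proof of Proposition \ref{prop:LC}]
Let $\kappa_n=p\,\E w^2/(p+2)\to\kappa$. By \eqref{eq:sphere}, the covariance operator of $xx^\top$ on symmetric matrices is
\[
\Omega_kC=2\kappa_n\Sigma_kC\Sigma_k+(\kappa_n-1)\ip{\Sigma_k}C\Sigma_k .
\]
The assumptions give $m\|\Delta\|_F^2\to b$ and $m\ip\Delta{\Omega_k\Delta}\to0$. Hence the linear term in the expansion of $mT$ from Lemma~\ref{lem:exp} is $o_\PR(1)$.

The variable $W$ of Lemma~\ref{lem:chaos} is a sum of independent centered $\chi^2_1$ variables, weighted by the eigenvalues of $\rho_1\Omega_1+\rho_2\Omega_2$. Replacing $\Sigma_k$ by $\Sigma$ changes this operator by $o(1)$ in Hilbert--Schmidt norm. Its first summand has operator norm $O(\omega)$ and squared Hilbert--Schmidt norm $2\kappa^2+o(1)$. Its second summand has rank one and eigenvalue $\kappa-1+o(1)$. Therefore $W\Rightarrow2\kappa N_1+(\kappa-1)(N_2^2-1)$, and the limit of $S_{\rm LC}$ follows from Lemma~\ref{lem:chaos}(a).

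By Lemma~\ref{lem:chaos}(c), the limiting power is that of a level-$\alpha$ test of $N(0,4\kappa^2)$ against $N(b,4\kappa^2)$, randomized through $N_2$. The Neyman--Pearson lemma gives the bound, with equality for $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Let $\eta$ denote any quantity of the form $L^{c'}(\omega+1/n)^c$, with constants $c,c'>0$ that may change from line to line. By the assumptions on $L$, $\eta\to0$. In view of \eqref{eq:pilot}, we condition on first pilots with
\[
|\hat\mu_k|^2\le\tau L^2/n,\qquad |\hat\tau/\tau-1|\le L/\sqrt n,\qquad \hat s\to1,\qquad \hat\kappa\to\kappa .
\]
We use the elementary bounds, valid for $t,\theta\ge0$,
\begin{equation}\label{eq:G}
|G(t)|\le L,\quad |G'(t)|\le L^2,\quad t|G''(t)|\le2L^2,\quad |G'(t\theta)-G'(t)|\le2L^2|\theta-1| .
\end{equation}
Since $F(\{0\})=0$, we also have
\begin{equation}\label{eq:wG}
\|wG(w)-1+w/(2\kappa)\|_2\to0,\qquad g_n:=\E wG(w)\to g .
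\end{equation}

\noindent\textbf{Step 1: the weights.}
By \eqref{eq:sphere} and the pilot bounds, $\E\big||x-\hat\mu_k|^2/\hat\tau-w\big|\lesssim\eta$. With \eqref{eq:G}, this gives $\|a_k(x)-G(w)\|_t\lesssim\eta$ for every fixed $t<\infty$. Let $e_k=\E a_k(x)x=\E\{a_k(x)-G(w)\}x$. Then $|v^\top e_k|\lesssim\eta(v^\top\Sigma v)^{1/2}$. H\"older's inequality, $r>2$ and Lemma~\ref{lem:tame} yield
\begin{equation}\label{eq:step1}
\tn{\{a_k(x)-G(w)\}xx^\top}_2+\tn{M_k-g_n\Sigma_k}_2+\tn{xe_k^\top}_2\lesssim\eta,\qquad \|M_k-g_n\Sigma\|_\circ\lesssim\eta .
\end{equation}

\noindent\textbf{Step 2: the signal.}
With $g_n'=\E w^2G'(w)\in[-1,0]$, we claim that
\begin{equation}\label{eq:signal}
\Big\|M_1-M_2-g_n\Delta-g_n'\frac{\tr\Delta}\tau\Sigma\Big\|_\circ\lesssim\frac\eta{\sqrt n}.
\end{equation}
It suffices to pair the matrix on the left with a symmetric $C$ such that $\|C\|_F=1$ or $C=I/\tau$. In both cases $\|C\|_\Sigma\le1$, $\tr(C\Sigma C)\le\|\Sigma\|$ and $|\ip\Delta C|\lesssim n^{-1/2}$.

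First we remove $\hat\mu_k$. Since $x$ and $-x$ have the same law, we may replace $a_k(x)$ by $\{a_k(x)+a_k(-x)\}/2$ in $M_k$. By \eqref{eq:G}, the Hessian of $G(|x|^2/\hat\tau)$ has norm at most $10L^2/\hat\tau$. So this average differs from $G(|x|^2/\hat\tau)$ by $O(L^4/n)$, uniformly in $x$. Hence
\[
\ip{M_k}C=\E_{P_k}f(x)+O(L^4/n),\qquad f(x)=G(|x|^2/\hat\tau)\,x^\top Cx .
\]

Next we interpolate along $\Sigma(t)=\Sigma_2+t\Delta$. Let $\tilde u$ be uniform in the unit ball and independent of $w$, and put $\tilde y=\sqrt p\,\Sigma(t)^{1/2}\tilde u$. The divergence theorem gives $\E u^\top V(u)=p^{-1}\E\operatorname{div}V(\tilde u)$ for a smooth vector field $V$. Apply it to the derivative of $\E f(\xi R_tu)$, where $R_t=\Sigma(t)^{1/2}$ and $\dot R_tR_t+R_t\dot R_t=\Delta$. This gives
\[
\E_{P_1}f-\E_{P_2}f=\int_0^1\E\Big[\frac w2\ip\Delta{\nabla^2f(\sqrt w\,\tilde y)}\Big]dt .
\]
The identity extends to singular $\Sigma_k$ by continuity, because $\nabla^2f$ is bounded. With $\theta=|\tilde y|^2/\hat\tau$, the expression in brackets equals
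\[
wG(w\theta)\ip\Delta C+w^2G'(w\theta)\frac{\tr\Delta}{\hat\tau}\tilde y^\top C\tilde y
+4w^2G'(w\theta)\frac{\tilde y^\top\Delta C\tilde y}{\hat\tau}
+2w^3G''(w\theta)\frac{(\tilde y^\top\Delta\tilde y)(\tilde y^\top C\tilde y)}{\hat\tau^2}.
\]
By \eqref{eq:G}, the last two terms are $\lesssim L^2w^2|\Delta\tilde y||C\tilde y|/\tau$ in absolute value. Their expectation is thus $\lesssim L^2\|\Sigma\|/(\tau\sqrt n)\le L^2\omega/\sqrt n$.

For the first two terms, \eqref{eq:sphere} and $\|1-|\tilde u|^2\|_2\lesssim1/p$ give
\[
\|\theta-1\|_2\lesssim\eta,\qquad \|\tilde y^\top C\tilde y\|_2\lesssim1,\qquad \E\tilde y^\top C\tilde y=\ip\Sigma C+O(\eta).
\]
By \eqref{eq:G} and the independence of $w$ and $\tilde y$, we may replace $\theta$ by $1$ in these terms at a cost of $O(\eta/\sqrt n)$. This proves \eqref{eq:signal}.

Now $B=(M_1-M_2)\wedge M_2$, $A=\Delta\wedge\Sigma$ and $\Sigma\wedge\Sigma=0$. From \eqref{eq:step1}, \eqref{eq:signal} and (A3),
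\begin{equation}\label{eq:mean}
\|B-g_n^2A\|_F\lesssim\eta/\sqrt n,\qquad m\|A\|_F^2\to b,\qquad m\ip AB\to g^2b .
\end{equation}

\noindent\textbf{Step 3: the noise.}
In sample $k$, the influence functions of the kernels for $A$ and $B$ are
\[
X=\pm(xx^\top-\Sigma_k)\wedge\Sigma_{3-k},\qquad
Y=\pm\{a_k(x)xx^\top-M_k-xe_k^\top-e_kx^\top\}\wedge M_{3-k}.
\]
Call a random matrix \emph{negligible} if it is a sum of boundedly many terms of two kinds: matrices $R$ with $\tn R_2\lesssim\eta$, and products $\zeta C$ of a scalar and a deterministic matrix with $\|\zeta\|_2\|C\|_F\lesssim\eta$. By Lemma~\ref{lem:tame}, a negligible matrix has a covariance operator of norm $O(\eta)$. Its inner product with an independent matrix that is tame with constant a power of $L$ is $O(\eta)$ in $L^2$.

By \eqref{eq:step1}, replacing the first factor of $Y$ by $G(w)xx^\top-g_n\Sigma_k$, and then the second by $g_n\Sigma_k$, causes negligible errors. The same is true of replacing $\Sigma_{3-k}$ by $\Sigma_k$ in $X$. Thus, up to negligible matrices,
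\begin{equation}\label{eq:infl}
X=\pm\Psi_k(x),\qquad Y=\pm g_nG(w)\Psi_k(x),\qquad\text{where }\Psi_k(x)=w\,(yy^\top-\Sigma_k)\wedge\Sigma_k .
\end{equation}
By \eqref{eq:sphere}, $\|\Gamma_k\|\lesssim\omega$. So the covariance operators of $X$ and $Y$ have norm $O(\eta)$. Together with \eqref{eq:mean}, this shows that the linear terms and the remainder in the expansion of $mU[\ip AB]$ are $o_\PR(1)$.

Let $x'=\sqrt{w'}y'$ be an independent observation from sample $l$. Then $\ip{\Psi_k(x)}{\Psi_l(x')}$ equals $ww'\tau_k\tau_l/\tau^2$ times
\[
(y^\top y')^2-\frac{|y'|^2}{\tau_l}y^\top\Sigma_ly-\frac{|y|^2}{\tau_k}y'^\top\Sigma_ky'+\frac{|y|^2|y'|^2}{\tau_k\tau_l}\ip{\Sigma_k}{\Sigma_l}.
\]
By \eqref{eq:sphere}, each of the last three products tends to $1$ in $L^2$. Also $\E(y^\top y')^2\to1$, and two applications of \eqref{eq:sphere} give $\E(y^\top y')^4\to3$. So the displayed expression has second moment $2+o(1)$, and it is independent of $(w,w')$. By \eqref{eq:infl} and \eqref{eq:wG},
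\[
\tfrac12\E\big(\ip X{Y'}+\ip{X'}Y\big)^2=g^2\,\E\Big(w+w'-\frac{ww'}\kappa\Big)^2+o(1)\to g^2(2\kappa-1).
\]
In \eqref{eq:trace}, $\Var(|x|^2/\tau)\to\kappa-1$. Lemma~\ref{lem:chaos}(d) therefore gives
\[
W\Rightarrow N\big(0,\ g^2(2\kappa-1)+\lambda^2(\kappa-1)\big).
\]
The mean of $S_\lambda$ tends to $g^2b+\lambda h$ on the main data and to zero on the groups. By Lemma~\ref{lem:chaos}(c), the subsampling test for $S_\lambda$ has the stated limiting power. The clause $S_{\rm LC}>L$ has no effect, since $S_{\rm LC}=O_\PR(1)$ by \eqref{eq:sd}.

\medskip\noindent\textbf{Step 4: the branch.}
We have $\|B\|_F^2\lesssim1/n$ and $\tr\Gamma_k^4\le\|\Gamma_k\|^2\,\E\ip{\Psi_k(x)}{\Psi_k(x')}^2\lesssim\omega^2$. By \eqref{eq:diag}, the last two conditions in \eqref{eq:check} hold with probability tending to one. If $\kappa>1$, so does the first, and the proof is complete. If $\kappa=1$, then $h=0$, and by Proposition~\ref{prop:LC} both branches have limiting power $\Phi(b/2-z_{1-\alpha})$.
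\end{proof}

\section{Background results}\label{app:B}

The conventions of Appendix~\ref{sec:pf2} remain in force, so $s=1$ and $2<r\le3$. Let $\|C\|_\Sigma$ be the nuclear norm of $\Sigma^{1/2}C\Sigma^{1/2}$. H\"older's inequality for Schatten norms gives $\|C\|_\Sigma\le\|C\|_F$. Also $\|I\|_\Sigma=\tau$ and $\|\Sigma\|_\Sigma=1$. For a random matrix $R$, let $\tn R_t$ be the least constant such that $\|\ip RC\|_t\le\tn R_t\|C\|_\Sigma$ for all deterministic $C$. We call $R$ \emph{tame with constant $\Lambda$} if
\[
\tn R_r+\big(\E\|R\|_\Sigma^r\big)^{1/r}\lesssim\Lambda .
\]
Sums of boundedly many terms and conditional expectations preserve this property.

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item[(a)] Let $y,y'$ be possibly dependent random vectors with $\|v^\top y\|_q+\|v^\top y'\|_q\lesssim(v^\top\Sigma v)^{1/2}$ for all $v$. If $|a|\le\Lambda$, then $a\,yy'^\top$ is tame with constant $\Lambda$.
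\item[(b)] Let $R,R'$ be independent and tame with constants $\Lambda,\Lambda'$. Then $\|\ip RC\|_r\lesssim\Lambda\|C\|_F$, $\|\tr R\|_r\lesssim\Lambda\tau$ and $\|\ip R{R'}\|_r\lesssim\Lambda\Lambda'$. Moreover, $R\wedge R'$ is tame with constant $\Lambda\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), both vectors lie in the range of $\Sigma$. Write $y=\Sigma^{1/2}z$ and $y'=\Sigma^{1/2}z'$ with $z,z'$ in that range. Their projections on unit vectors are bounded in $L^q$. A singular value decomposition $\Sigma^{1/2}C\Sigma^{1/2}=\sum\sigma_jv_jv_j'^\top$ gives
\[
\|y^\top Cy'\|_r\le\sum_j\sigma_j\|v_j^\top z\|_q\|v_j'^\top z'\|_q\lesssim\|C\|_\Sigma .
\]
Furthermore, $2\|yy'^\top\|_\Sigma\le y^\top\Sigma y+y'^\top\Sigma y'$, to which the same bound applies. Part (b) follows from the definitions by conditioning on one of the two matrices.
\end{proof}

Part (a) applies to the blocks of Section~\ref{sec:method}, by (A1) and $\Sigma_k\preceq2\Sigma$.

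The \emph{influence function} of a kernel $\mathsf A$ at an observation $x$ of sample $k$ is the sum, over the arguments belonging to that sample, of $\E[\mathsf A\mid\text{that argument}=x]-\E\mathsf A$. We write $n_{(i)}$ for the size of the sample containing observation $i$.

\begin{lemma}\label{lem:exp}
Let $\mathsf A,\mathsf B$ be matrix kernels of bounded degree in disjoint sets of arguments, both tame with constant $\Lambda$. Let $A,B$ be their means and $X_i,Y_i$ their influence functions at observation $i$. The U-statistic $U$ with kernel $\ip{\mathsf A}{\mathsf B}$ satisfies
\[
U=\ip AB+\sum_i\frac{\ip{X_i}B+\ip A{Y_i}}{n_{(i)}}+\sum_{i\ne j}\frac{\ip{X_i}{Y_j}}{n_{(i)}n_{(j)}}+R,
\]
where $\|R\|_2\lesssim\Lambda^2n^{-3/2}+\Lambda(\|A\|_F+\|B\|_F)/n$. In particular,
\begin{equation}\label{eq:sd}
\|U-\ip AB\|_2\lesssim\Lambda(\|A\|_F+\|B\|_F)/\sqrt n+\Lambda^2/n .
\end{equation}
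\end{lemma}

\begin{proof}
Take the Hoeffding decompositions $\mathsf A=\sum_I\mathsf A_I$ and $\mathsf B=\sum_{I'}\mathsf B_{I'}$ over subsets of the arguments. All components are tame with constant $\Lambda$. The kernel $\ip{\mathsf A_I}{\mathsf B_{I'}}$ is completely degenerate, so its values on different sets of observations are uncorrelated. Averaging therefore multiplies its $L^2$ norm by $O(n^{-(|I|+|I'|)/2})$. By Lemma~\ref{lem:tame}(b), that norm is $O(\Lambda^2)$. It is $O(\Lambda\|B\|_F)$ if $I'$ is empty and $O(\Lambda\|A\|_F)$ if $I$ is empty. The terms with $|I|,|I'|\le1$ give the displayed sums, after replacing $n_k(n_k-1)$ by $n_k^2$ at a cost of $O(\Lambda^2n^{-2})$. The other terms make up $R$.
\end{proof}

\begin{lemma}\label{lem:lln}
Let $U$ be a one-sample U-statistic of bounded degree in $\ell$ observations, with a kernel bounded in $L^t$ for some $t\in(1,2]$. Then $\|U-\E U\|_t\lesssim\ell^{1/t-1}$.
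\end{lemma}

\begin{proof}
Write $U$ as an average, over permutations, of means over disjoint tuples. To each mean apply the inequality $\E|\sum\zeta_i|^t\le2\sum\E|\zeta_i|^t$ for independent centered variables (von Bahr and Esseen, 1965).
\end{proof}

For the last lemma, let $(X_i,Y_i,Z_i)$ be independent centered triples of two matrices and a scalar, identically distributed within each sample. Assume that $\|\ip{X_i}{Y_j}\|_r+\|Z_i\|_r\lesssim\Lambda$ for $i\ne j$, where $\Lambda$ is a fixed power of $L$. Put
\[
V=m\sum_{i\ne j}\frac{\ip{X_i}{Y_j}}{n_{(i)}n_{(j)}}+\sqrt m\sum_i\frac{Z_i}{n_{(i)}},\qquad
W=\ip{\bar X}{\bar Y}-\E\ip{\bar X}{\bar Y}+\bar Z .
\]
Here $(\bar X,\bar Y,\bar Z)$ is centered Gaussian, and its covariance is the average, with weights $\rho_1,\rho_2$, of the covariances of the triples in the two samples. Let $V^*$ and $S^*$ denote the versions of $V$ and of a statistic $S$ on one pair of subsampling groups.

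\begin{lemma}\label{lem:chaos}
\begin{enumerate}
\item[(a)] The L\'evy distances from the laws of $LV$ and $LV^*$ to the law of $LW$ tend to zero.
\item[(b)] If $S-V$ and $S^*-V^*$ are $o_\PR(1/L)$, the subsampling test rejects with probability at most $\alpha+o(1)$. If also $\liminf\Var W>0$, this probability tends to $\alpha$.
\item[(c)] Suppose that $S=\vartheta+V+o_\PR(1)$ and $S^*=V^*+o_\PR(1)$. Suppose also that $W\Rightarrow W_\infty$, whose distribution function is continuous and strictly increasing, with $(1-\alpha)$-quantile $c_\infty$. Then the rejection probability tends to $\PR(\vartheta+W_\infty>c_\infty)$.
\item[(d)] With $(X,Y,Z)$ from sample $k$ and an independent $(X',Y')$ from sample $l$,
\[
\Var W=\tfrac12\sum_{k,l}\rho_k\rho_l\,\E\big(\ip X{Y'}+\ip{X'}Y\big)^2+\sum_k\rho_k\Var Z .
\]
If this tends to $\sigma^2$, and the covariance operators of $X$ and $Y$ tend to zero in norm, then $W\Rightarrow N(0,\sigma^2)$.
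\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace the triples one at a time by Gaussian triples with the same covariance. The bound on $\|\ip{X_i}{Y_j}\|_r$ persists when a factor is replaced: given the other factor, the inner product is normal with an unchanged second moment.

At each step, $V$ is the sum of a term not involving the $i$th triple and a term $D_i$ that is linear in it. The first two conditional moments of $D_i$, given the other triples, are unchanged by the replacement. The Marcinkiewicz--Zygmund inequality, applied conditionally on the $i$th triple, and $\sum_jn_{(j)}^{-2}=1/m$ give $\|D_i\|_r\lesssim\Lambda\sqrt m/n_{(i)}$. For $f$ with three bounded derivatives, Taylor's formula thus bounds the total change in $\E f(LV)$ by a constant times
\[
\sum_i\big(L\Lambda\sqrt m/n_{(i)}\big)^r\lesssim(L\Lambda)^rn^{1-r/2}\to0 .
\]

For Gaussian triples, take $(\bar X,\bar Y,\bar Z)=\sqrt m\sum_i(X_i,Y_i,Z_i)/n_{(i)}$. Then
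\[
W-V=m\sum_in_{(i)}^{-2}\big(\ip{X_i}{Y_i}-\E\ip{X_i}{Y_i}\big).
\]
For a centered Gaussian pair $(X,Y)$ with independent copy $(X',Y')$, Wick's formula gives
\begin{equation}\label{eq:wick}
\Var\ip XY=\tfrac12\E\big(\ip X{Y'}+\ip{X'}Y\big)^2 .
\end{equation}
Hence $\|W-V\|_2\lesssim\Lambda/\sqrt n$. Taking for $f$ the translates of a smoothed step function proves the claim for $V$.

The same argument applies to $V^*$, whose smaller sample has size of order $\sqrt n$. Its weights are $\rho_k(1+O(n^{-1/2}))$. Represent the Gaussian triple as a sum of two independent triples with coefficients $\sqrt{\rho_k}$. The change of weights then alters $W$ by $O(\Lambda/\sqrt n)$ in $L^2$.

(b) Let $F_W$ be the distribution function of $W$. By (a), there is $\delta=o(1/L)$ such that the distribution functions of $S$ and $S^*$ lie between $F_W(\cdot-\delta)-o(1)$ and $F_W(\cdot+\delta)+o(1)$. The $J$ group statistics are i.i.d. By the Dvoretzky--Kiefer--Wolfowitz inequality, their empirical distribution function obeys the same bounds with probability tending to one.

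Fix a small $\varepsilon>0$, and let $c_\pm$ be the $(1-\alpha\pm\varepsilon)$-quantiles of $W$. With probability tending to one, $c_--\delta\le\hat c\le c_++\delta$. The rejection probability is therefore at most
\[
\PR(S>c_-+\delta)+o(1)\le\alpha+\varepsilon+o(1),
\]
and at least $1-F_W(c_++2/L)-o(1)$. By Carbery and Wright (2001), a quadratic polynomial $W$ in Gaussian variables gives mass $O(t^{1/2}(\Var W)^{-1/4})$ to any interval of length $t$. If $\liminf\Var W>0$, the lower bound is thus $\alpha-\varepsilon-o(1)$.

(c) By (a), $S\Rightarrow\vartheta+W_\infty$ and $\hat c\to c_\infty$ in probability.

(d) The variance formula follows from \eqref{eq:wick}, since the linear and quadratic parts of $W$ are uncorrelated. Write $W=\zeta^\top R\zeta-\tr R+v^\top\zeta$, with $\zeta$ standard normal and $R$ symmetric. Then $\|R\|^2\le\|\operatorname{Cov}\bar X\|\,\|\operatorname{Cov}\bar Y\|\to0$. The cumulant of $W$ of order $j\ge3$ is $O(\|R\|^{j-2}\Var W)$, which proves the normal limit.
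\end{proof}

\begin{thebibliography}{99}\small
\bibitem{as} Andrews, D. W. K. and Stock, J. H. (2007). Testing with many weak instruments. \emph{J. Econometrics} 138, 24--46.
\bibitem{bs} Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.
\bibitem{bz} Butucea, C. and Zgheib, R. (2016). Sharp minimax tests for large covariance matrices and adaptation. \emph{Electron. J. Stat.} 10. arXiv:1409.1429.
\bibitem{cm} Cai, T. T. and Ma, Z. (2013). Optimal hypothesis testing for high dimensional covariance matrices. \emph{Bernoulli} 19, 2359--2388.
\bibitem{cw} Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Math. Res. Lett.} 8, 233--248.
\bibitem{ch} Cheng, G., Liu, B., Peng, L., Zhang, B. and Zheng, S. (2019). Testing the equality of two high-dimensional spatial sign covariance matrices. \emph{Scand. J. Stat.} 46, 257--271.
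\bibitem{d} D\"ornemann, N. (2025). Two-sample covariance inference in high-dimensional elliptical models. arXiv:2507.02640.
\bibitem{fly} Fan, J., Liao, Y. and Yao, J. (2015). Power enhancement in high-dimensional cross-sectional tests. \emph{Econometrica} 83, 1497--1541.
\bibitem{f} Feng, L. (2026). High-dimensional data analysis for elliptically symmetric distributions. arXiv:2604.13944.
\bibitem{g} Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 265--289.
\bibitem{hh} Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem{hw} Han, Y. and Wu, W. B. (2020). Test for high dimensional covariance matrices. \emph{Ann. Statist.} 48, 3565--3588.
\bibitem{hpt} Hansen, P. R., Ploberger, W. and Tong, C. (2026). Local optimality and rigidity of Frobenius tests for dense high-dimensional covariance alternatives. arXiv:2609.27200.
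\bibitem{hu} Huang, K. H., Liu, X., Duncan, A. B. and Gandy, A. (2023). A high-dimensional convergence theorem for U-statistics with applications to kernel-based testing. \emph{Proc. COLT}. arXiv:2302.05686.
\bibitem{lc} Li, J. and Chen, S. X. (2012). Two sample tests for high-dimensional covariance matrices. \emph{Ann. Statist.} 40, 908--940.
\bibitem{lwz} Lim, D., Wang, W. and Zhang, Y. (2024). A conditional linear combination test with many weak instruments. \emph{J. Econometrics} 238. arXiv:2207.11137.
\bibitem{pv} Paindaveine, D. and Verdebout, T. (2016). On high-dimensional sign tests. \emph{Bernoulli} 22, 1745--1769.
\bibitem{pr} Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22, 2031--2050.
\bibitem{sz} Shu, H. and Zhu, T. (2026). High-dimensional two-sample covariance testing with null-preserving transformations. arXiv:2610.11249.
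\bibitem{vdv} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem{vbe} von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 299--303.
\bibitem{wx} Wang, R. and Xu, W. (2022). An approximate randomization test for the high-dimensional two-sample Behrens--Fisher problem under arbitrary covariances. \emph{Biometrika} 109. arXiv:2108.01860.
\bibitem{xzw} Xu, M., Zhang, D. and Wu, W. B. (2014). $L^2$ asymptotics for high-dimensional data. arXiv:1405.7244.
\bibitem{zwz} Zhang, J.-T., Wang, J. and Zhu, T. (2022). Two-sample test for high-dimensional covariance matrices: a normal-reference approach. arXiv:2212.12338.
\end{thebibliography}
\end{document}
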